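# The order of magnitude of the Chern coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** The negativity theorem says that $e_1(Q)<0$ for every parameter ideal $Q$ of an unmixed local ring that is not Cohen–Macaulay. We show that $-e_1(Q)$ is bounded above and below by constant multiples of the colength of $Q$ on the non-Cohen–Macaulay locus, with constants independent of $Q$. We also give an exact formula for the first tight Hilbert coefficient, and for its big Cohen–Macaulay analogue in any characteristic, in terms of the parameter test module. Together these results prove the conjecture of Ma and Quy that an excellent reduced $S_2$ local ring with $e_1^*(Q)=0$ is F-rational.

## 1. Introduction

Throughout, $(R,\mathfrak m)$ is a Noetherian local ring of dimension $d\ge2$, $M$ is a finitely generated $R$-module of dimension $d$, and $Q$ is an ideal generated by a system of parameters. For $n\gg0$,
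$$\ell(M/Q^{n+1}M)=\sum_{i=0}^d(-1)^ie_i(Q;M)\binom{n+d-i}{d-i}.$$
We write $e_i(Q)=e_i(Q;R)$. The module $M$ is *unmixed* if all associated primes of $\widehat M$ have dimension $d$. We abbreviate Cohen–Macaulay to CM.

### Previously known results

Vasconcelos [V, §3] proved that $e_1(Q)<0$ if $R$ is a non-CM domain essentially of finite type over a field. After an extension in [GHV], Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos proved this for all unmixed non-CM rings [G1] and modules [G2]. They also showed that, in the unmixed case, the values $e_1(Q;M)$ form a finite set exactly when $M$ is generalized CM.

In the other direction, Vasconcelos [V, §7] proved that
$$-e_1(Q)\le \operatorname{hdeg}_Q(R)-e_0(Q),\tag{1.1}$$
where hdeg is the homological degree. This was refined in [G2, §6] and [GO]. Exact formulas are known for special systems of parameters, such as $d$-sequences. For an arbitrary parameter ideal of an unmixed non-CM ring, the best lower bound I know of in the literature is $-e_1(Q)\ge1$.

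There is a parallel positivity theory. Suppose that $\widehat R$ is reduced and equidimensional. Let $B$ be a balanced big CM $R$-algebra such that
$$I^B:=IB\cap R\subseteq\overline I\quad\text{for all $\mathfrak m$-primary ideals }I.\tag{$\dagger$}$$
Ma and Quy [MQ, §2] show that such $B$ exist and that $\ell(R/(Q^{n+1})^B)$ is eventually a polynomial. Its coefficients are denoted $e_i^B(Q)$, and $e_0^B(Q)=e_0(Q)$. If $R$ is excellent of characteristic $p>0$, one can choose $B$ so that $I^B$ is the tight closure $I^*$ for all $I$. Then $e_1^B$ is the first tight Hilbert coefficient $e_1^*$.

Ma and Quy proved $\bar e_1(Q)\ge e_1^B(Q)\ge0$, strengthening the solution in [GHM] of Vasconcelos' positivity conjecture. They conjectured that $e_1^*(Q)=0$ forces F-rationality when $\widehat R$ is $S_2$ (see also [HLQ, Conjecture 1]). This was known for CM rings [GMV], for $Q$ generated by parameter test elements [DQV], and for Buchsbaum rings [HLQ].

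### New results

For an ideal $\mathfrak b$ of $\widehat R$, put $\lambda_{\mathfrak b}(Q)=\ell\big(\widehat R/(Q\widehat R+\mathfrak b)\big)$. Put
$$\mathfrak a(M)=\bigcap_{i<d}\operatorname{ann}_{\widehat R}H^i_{\mathfrak m}(M).$$
For unmixed $M$, this ideal defines the non-CM locus of $\widehat M$.

**Theorem A.** *Let $M$ be unmixed. There is a constant $C\geq 1$, depending only on $R$ and $M$, such that for every parameter ideal $Q$,*
$$C^{-1}\,\lambda_{\mathfrak a(M)}(Q)\ \le\ -e_1(Q;M)\ \le\ C\,\lambda_{\mathfrak a(M)}(Q).$$

The left inequality is the main point. It contains the negativity theorem, since $\lambda_{\mathfrak a(M)}(Q)\ge1$ when $M$ is not CM, and our proof does not use that theorem. Remark 4.2 gives the corresponding statement without unmixedness.

We write $f\preceq g$ if $f\le Cg$ for a constant $C$ independent of the varying ideal or sequence. We write $f\asymp g$ if $f\preceq g\preceq f$.

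**Corollary B.** *Let $M$ be unmixed and not CM, and let $\delta=\dim\widehat R/\mathfrak a(M)$.*

1. *There is $\varepsilon>0$ such that $e_1(Q;M)\le-\varepsilon n^\delta$ for all $n\geq1$ and all $Q\subseteq\mathfrak m^n$. The exponent is optimal: $-e_1((x_1^n,\dots,x_d^n);M)\asymp n^\delta$ for every fixed system of parameters.*
2. *Uniformly in $Q$,*
$$-e_1(Q;M)\ \asymp\ \ell(M/QM)-e_0(Q;M)\ \asymp\ \operatorname{hdeg}_Q(M)-e_0(Q;M).$$
3. *There is $C$ such that $|e_1(Q';M)|\le C\,|e_1(Q;M)|$ for all parameter ideals $Q,Q'$ with $Q\subseteq\overline{Q'}$.*

By (2), Vasconcelos' inequality (1.1) can be reversed up to a constant in every unmixed ring. He also asked whether all minimal reductions of an ideal have the same $e_1$, which is false in general [G3]. By (3), it is true up to a factor that does not depend on the ideal.

For the second theorem, let $(-)^\vee$ denote Matlis duality over $\widehat R$, and put
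$$Z=\ker\big(H^d_{\mathfrak m}(R)\to H^d_{\mathfrak m}(B)\big),\qquad \omega=H^d_{\mathfrak m}(R)^\vee,\qquad \tau=(H^d_{\mathfrak m}(R)/Z)^\vee\subseteq\omega .$$
Thus $\omega$ is the canonical module of $\widehat R$, and $\tau$ is the parameter test submodule attached to $B$ in [MS]. For a finitely generated $\widehat R$-module $N$ of dimension less than $d$, put
$$e'(Q;N)=\sum_{\dim\widehat R/\mathfrak p=d-1}\ell(N_{\mathfrak p})\,e(Q;\widehat R/\mathfrak p),$$
where $e$ denotes Hilbert–Samuel multiplicity.

**Theorem C.** *Let $\widehat R$ be reduced and equidimensional, and let $B$ be a balanced big CM algebra satisfying $(\dagger)$.*

1. *We have $\dim\omega/\tau<d$, and for every $Q$,*
$$e_1^B(Q)=e'(Q;\omega/\tau)-e_1(Q;\tau).$$
2. *We have $e_1^B(Q)\asymp\lambda_{\mathfrak t}(Q)$, where $\mathfrak t=\mathfrak a(\omega)\cap\operatorname{ann}_{\widehat R}Z$. If $\widehat R$ is $S_2$, then $\mathfrak a(\omega)$ may be replaced by $\mathfrak a(R)$.*

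**Corollary D.** *Let $\widehat R$ be reduced and $S_2$, and let $B$ be as above. Then $e_1^B(Q)=0$ for one (equivalently, every) $Q$ if and only if $R$ is CM and $H^d_{\mathfrak m}(R)\to H^d_{\mathfrak m}(B)$ is injective.*

*In particular, the Ma–Quy conjecture holds: if $R$ is also excellent of characteristic $p>0$ and $e_1^*(Q)=0$ for some $Q$, then $R$ is F-rational.*

## 2. Preliminaries

In this section $R$ is complete.

### Duality

Write $R$ as a quotient of a complete Gorenstein local ring $S$ of dimension $d$. By local duality,
$$K^i(M):=H^i_{\mathfrak m}(M)^\vee\cong\operatorname{Ext}^{d-i}_S(M,S).$$
The module $M$ is unmixed if and only if it embeds in a finite free $S$-module [G2, Theorem 2.5].

Let $N$ be a submodule of a finite free module over a Gorenstein ring $A$. Then $N$ has positive depth at each prime of positive height in its support. Local duality at each prime therefore gives
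$$\operatorname{codim}\operatorname{Ext}^j_A(N,A)\ge j+1\qquad(j\ge1).\tag{2.1}$$
In particular, for unmixed $M$,
$$K^0(M)=0,\qquad \dim K^i(M)\le i-1\quad(0<i<d).\tag{2.2}$$
Local duality also shows that, for unmixed $M$, the set $V(\mathfrak a(M))$ consists of the primes at which $M$ is nonzero and not CM.

Let $S'$ be the completion of $S[t]_{\mathfrak m_S[t]}$. Base change along $S\to S'$ preserves lengths and embeddings in free modules. It commutes with Ext and with annihilators of finitely generated modules. Hence in Theorem A and Corollary B we may assume that $R$ is complete with infinite residue field.

### Uniform estimates

We use three published results.

**(U1)** For a fixed prime $\mathfrak p$, we have $\lambda_{\mathfrak p}(I)\asymp e(I;R/\mathfrak p)$, uniformly over ideals $I\subseteq\mathfrak m$ with $\lambda_{\mathfrak p}(I)<\infty$. One direction is Lech's inequality [L]. The other is the Stückrad–Vogel conjecture, proved in [KMQSY, Theorem A].

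A prime filtration of $R/\mathfrak b$ gives $\lambda_{\mathfrak b}\preceq\sum_{\mathfrak p\in\operatorname{Min}\mathfrak b}\lambda_{\mathfrak p}$, and each summand is at most $\lambda_{\mathfrak b}$. Thus
$$\lambda_{\mathfrak b}(I)\asymp\sum_{\mathfrak p\in\operatorname{Min}\mathfrak b}e(I;R/\mathfrak p).\tag{2.3}$$
So, up to $\asymp$, the function $\lambda_{\mathfrak b}(I)$ depends only on $V(\mathfrak b)$ and on the integral closure of $I$ modulo $\mathfrak b$.

**(U2)** For each ideal $\mathfrak b$ there is $k=k(\mathfrak b)\geq1$ such that, for every ideal $J$ and every $y$ integral over $J$ modulo $\sqrt{\mathfrak b}$, we have $y^k\in J+\mathfrak b$.

Indeed, Huneke's uniform Briançon–Skoda theorem [H, Theorem 4.13] applies to the reduced excellent local ring $R/\sqrt{\mathfrak b}$. It gives $h$ such that $\overline{J^{\,n}}\subseteq J^{n-h}$ in that ring for all $J$ and all $n\ge h$. Thus $y^{h+1}\in J+\sqrt{\mathfrak b}$. Take $k=(h+1)w$, where $(\sqrt{\mathfrak b})^w\subseteq\mathfrak b$.

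**(U3)** If $T$ is a complete local domain, there is $0\ne c\in T$ that annihilates the Koszul homology $H_i(\mathbf z;T)$ for every system of parameters $\mathbf z$ and every $i\ge1$ [BH, §8.1].

## 3. Uniform estimates for Koszul homology

In Sections 3 and 4, $R$ is complete with infinite residue field. Complexes are indexed homologically.

For a sequence $\mathbf y=y_1,\dots,y_m$ in $\mathfrak m$ and a complex $X$, put $H_n(\mathbf y;X)=H_n(\operatorname{Kos}(\mathbf y)\otimes X)$. This is unchanged by quasi-isomorphisms of $X$ and by invertible linear changes of $\mathbf y$. Writing $\mathbf y_j=y_1,\dots,y_j$, we have exact sequences
$$0\to \frac{H_n(\mathbf y_j;X)}{y_{j+1}H_n(\mathbf y_j;X)}\to H_n(\mathbf y_{j+1};X)\to \big(0:_{H_{n-1}(\mathbf y_j;X)}y_{j+1}\big)\to0.\tag{3.1}$$

Suppose that $\lambda_{\mathfrak b}(\mathbf y)<\infty$ and $s=\dim R/\mathfrak b$. Then $s\le m$, and after a general invertible linear change, $\mathbf y_s$ generates a reduction of $(\mathbf y)$ modulo $\mathfrak b$.

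The first lemma is an upper bound of the kind studied in [KMQSY, §4].

**Lemma 3.1.** *Fix $m$, an ideal $\mathfrak b$, and a bounded complex $X$ of finitely generated modules, each supported in $V(\mathfrak b)$. Then*
$$\sum_n\ell(H_n(\mathbf y;X))\preceq\lambda_{\mathfrak b}(\mathbf y),$$
*uniformly over sequences of length $m$ with $\lambda_{\mathfrak b}(\mathbf y)<\infty$.*

*Proof.* Filter $X$ by its terms, and take prime filtrations of these. This reduces us to $X=T=R/\mathfrak p$ and $\mathfrak b=\mathfrak p$. We use induction on $s=\dim T$, for all $m$ at once. If $s=0$, the two sides are $2^m$ and $1$.

Let $s>0$. We may assume that $\mathbf z=\mathbf y_s$ generates a reduction of $(\mathbf y)T$. By (3.1),
$$\sum_n\ell(H_n(\mathbf y;T))\le2^{m-s}\sum_n\ell(H_n(\mathbf z;T)).$$
With $c$ as in (U3), $H_n(\mathbf z;T)$ embeds in $H_n(\mathbf z;T/cT)$ for $n\ge1$. Apply the induction hypothesis to the factors of a prime filtration of $T/cT$. This gives $\sum_n\ell(H_n(\mathbf z;T))\preceq\lambda_{\mathfrak p}(\mathbf z)$. Finally, (U1) gives
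$$\lambda_{\mathfrak p}(\mathbf z)\asymp e(\mathbf z;T)=e(\mathbf y;T)\asymp\lambda_{\mathfrak p}(\mathbf y).\qquad\square$$

Next we bound a single homology module from below. The idea is to use (U2) as a quantitative replacement for Nakayama's lemma.

**Lemma 3.2.** *Let $\dim R/\mathfrak c=s$ and $k=k(\mathfrak c)$. Let $Y$ be a bounded complex of finitely generated $R/\mathfrak c$-modules. Suppose that $H_i(Y)_{\mathfrak p}\ne0$ for a prime with $\dim R/\mathfrak p=s$. If $\mathbf y$ has length $m$, $\lambda_{\mathfrak c}(\mathbf y)<\infty$, and $i\le n\le i+m-s$, then*
$$\ell(H_n(\mathbf y;Y))\ \ge\ k^{s-m}\binom{m-s}{n-i}\,e(\mathbf y;R/\mathfrak p).$$

*Proof.* We may assume that $\mathbf y_s$ generates a reduction of $(\mathbf y)$ modulo $\mathfrak c$.

For $0\le j\le s$, let $N_j=H_i(\mathbf y_j;Y)$. It is a module over $R/(\mathfrak c+(\mathbf y_j))$, and this ring has $y_{j+1},\dots,y_s$ as a system of parameters. Let $\mu_j=\chi(y_{j+1},\dots,y_s;N_j)$ be the Koszul Euler characteristic. It equals the $(s-j)$-dimensional multiplicity, which is additive and nonnegative [BH, §4.7].

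For $j<s$,
$$\mu_j=\chi(y_{j+2},\dots,y_s;N_j/y_{j+1}N_j)-\chi(y_{j+2},\dots,y_s;0:_{N_j}y_{j+1})\le\mu_{j+1},$$
because $N_j/y_{j+1}N_j\subseteq N_{j+1}$ by (3.1). The associativity formula now gives
$$\ell(H_i(\mathbf y_s;Y))=\mu_s\ge\mu_0\ge e(\mathbf y_s;R/\mathfrak p)=e(\mathbf y;R/\mathfrak p).\tag{3.2}$$

Now let $s\le j<m$. Each module $W=H_r(\mathbf y_j;Y)$ is killed by $\mathfrak c+(\mathbf y_s)$. So it has finite length, and $y_{j+1}^kW=0$ by (U2). Filtering $W$ by powers of $y_{j+1}$ gives
$$\ell(0:_Wy_{j+1})=\ell(W/y_{j+1}W)\ge\ell(W)/k.$$
Hence (3.1) yields
$$\ell(H_r(\mathbf y_{j+1};Y))\ge k^{-1}\big(\ell(H_r(\mathbf y_j;Y))+\ell(H_{r-1}(\mathbf y_j;Y))\big).$$
Iterate this inequality and use (3.2). $\square$

Lemma 3.2 sees only components of maximal dimension. The next result includes all components.

**Proposition 3.3.** *Let $X$ be a complex with finitely generated total homology $H(X)$, and let $\mathfrak a=\operatorname{ann}H(X)$. Fix $m\geq0$ and $n$. Suppose that for each minimal prime $\mathfrak p$ of $\mathfrak a$ there is $i$ with*
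$$H_i(X)_{\mathfrak p}\ne0\qquad\text{and}\qquad i\le n\le i+m-\dim R/\mathfrak p.\tag{3.3}$$
*Then $\ell(H_n(\mathbf y;X))\asymp\lambda_{\mathfrak a}(\mathbf y)$, uniformly over sequences of length $m$ with $\lambda_{\mathfrak a}(\mathbf y)<\infty$. Moreover, a fixed power of $\mathfrak a$ kills $H_n(\mathbf y;X)$ for all $\mathbf y$.*

*Proof.* We first replace $X$ by a bounded complex of finitely generated modules killed by a power of $\mathfrak a$. Since $\mathbf R\Gamma_{\mathfrak a}X\simeq X$, truncation represents $X$ by a bounded complex $P$ of $\mathfrak a$-power torsion modules. Working upward from the lowest degree, choose finitely generated submodules $P'_j\subseteq P_j$ that contain cycles generating $H_j(P)$ and satisfy $\partial P'_j=P'_{j-1}\cap\partial P_j$. Then $P'\to P$ is a quasi-isomorphism, and we replace $X$ by $P'$.

This proves the last assertion, and Lemma 3.1 gives the upper bound.

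For the lower bound, by (2.3) it suffices to prove
$$e(\mathbf y;R/\mathfrak p)\preceq\ell(H_n(\mathbf y;X))\qquad\text{for each }\mathfrak p\in\operatorname{Min}\mathfrak a.$$
We use descending induction on $s=\dim R/\mathfrak p$. Let $\mathfrak b$ be the intersection of the minimal primes of $\mathfrak a$ of dimension greater than $s$, with $\mathfrak b=R$ if there are none. The induction hypothesis and (2.3) give
$$\lambda_{\mathfrak b}(\mathbf y)\preceq\ell(H_n(\mathbf y;X)).\tag{3.4}$$

Let $\mathfrak c_0$ be the intersection of the remaining minimal primes. Choose $w\geq1$ with $(\mathfrak b\mathfrak c_0)^wX=0$, and put
$$\mathfrak c=\mathfrak c_0^w,\qquad X'=\mathfrak cX,\qquad Y=X/X'.$$
These objects do not depend on $\mathbf y$. We have $\mathfrak b^wX'=0$ and $\mathfrak b\not\subseteq\mathfrak p$, so $Y_{\mathfrak p}=X_{\mathfrak p}$. Also $\dim R/\mathfrak c=s$.

Apply in turn Lemma 3.2 to $Y$, the long exact sequence of Koszul homology, and Lemma 3.1 to $X'$:
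$$\begin{aligned}e(\mathbf y;R/\mathfrak p)&\preceq\ell(H_n(\mathbf y;Y))\\&\le\ell(H_n(\mathbf y;X))+\ell(H_{n-1}(\mathbf y;X'))\\&\preceq\ell(H_n(\mathbf y;X))+\lambda_{\mathfrak b}(\mathbf y).\end{aligned}$$
Now (3.4) completes the induction. $\square$

## 4. Proofs of Theorem A and Corollary B

Let $D=\mathbf R\mathrm{Hom}_R(-,\omega_R^\bullet)$, where $\omega_R^\bullet$ is the normalized dualizing complex. Thus $H_i(DN)=H^i_{\mathfrak m}(N)^\vee$ for finitely generated modules $N$. Remove the top homology of $DM$ by the truncation triangle
$$K^d(M)[d]\to DM\to X\to .\tag{4.1}$$
Then $H_i(X)=K^i(M)$ for $i<d$, and $H_i(X)=0$ otherwise. In particular, $\operatorname{ann}H(X)=\mathfrak a:=\mathfrak a(M)$.

**Lemma 4.1.** *If $\mathbf y=y_1,\dots,y_{d-2}$ is a superficial sequence for $M$ with respect to $Q$, then*
$$H^1_{\mathfrak m}(M/\mathbf yM)^\vee\cong H_{d-1}(\mathbf y;X).$$

*Proof.* Let $P=\operatorname{Kos}(\mathbf y)\otimes M$. A superficial sequence is filter regular, so $H_i(P)$ has finite length for $i\ge1$. The dual of the truncation $P_{\ge1}$ therefore has homology only in negative degrees. The triangle $P_{\geq 1}\to P\to M/\mathbf yM\to$ then gives $H_1(D(M/\mathbf yM))\cong H_1(DP)$.

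By self-duality of the Koszul complex, $H_1(DP)\cong H_{d-1}(\mathbf y;DM)$. Finally, $H_r(\mathbf y;K^d(M)[d])=0$ for $r<d$. So (4.1) gives $H_{d-1}(\mathbf y;DM)\cong H_{d-1}(\mathbf y;X)$. $\square$

**Proof of Theorem A.** If $M$ is CM, all terms vanish. Otherwise $0\le\dim R/\mathfrak a\le d-2$ by (2.2).

Given $Q$, choose successively general generators $y_1,\dots,y_d$ of $Q$. Then $y_1,\dots,y_{d-1}$ is superficial for $M$, and $\mathbf y=y_1,\dots,y_{d-2}$ generates a reduction of $Q$ modulo $\mathfrak a$. Put
$$N=M/\mathbf yM,\qquad W=H_{d-1}(\mathbf y;X).$$
The standard reduction to dimension two [G2, Proposition 2.2(a),(d)], followed by Lemma 4.1, gives
$$-e_1(Q;M)=-e_1(Q;N)=\ell\big(0:_{H^1_{\mathfrak m}(N)}y_{d-1}\big)=\ell(W/y_{d-1}W).\tag{4.2}$$

We check (3.3) with $m=d-2$ and $n=d-1$. Let $\mathfrak p\in\operatorname{Min}\mathfrak a$, and choose $i\le d-1$ with $K^i(M)_{\mathfrak p}\ne0$. By (2.2), $\dim R/\mathfrak p\le i-1$. This is exactly the inequality $d-1\le i+(d-2)-\dim R/\mathfrak p$. So Proposition 3.3 and (2.3) give
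$$\ell(W)\asymp\lambda_{\mathfrak a}(\mathbf y)\asymp\lambda_{\mathfrak a}(Q).\tag{4.3}$$

Moreover, $W$ is killed by $(\mathbf y)+\mathfrak a^w$, with $w$ independent of $Q$. By (U2) there is $k$, independent of $Q$, such that
$$y_{d-1}^kW=y_d^kW=0.\tag{4.4}$$
Therefore (4.2) gives $\ell(W)/k\le-e_1(Q;M)\le\ell(W)$. Together with (4.3), this proves the theorem. $\square$

**Proof of Corollary B.** (1) If $Q\subseteq\mathfrak m^n$, then $\lambda_{\mathfrak a}(Q)\ge\lambda_{\mathfrak a}(\mathfrak m^n)\asymp n^\delta$. For the upper bound in the second assertion, use $(x_1,\dots,x_d)^{dn}\subseteq(x_1^n,\dots,x_d^n)$.

(3) This follows from Theorem A and (2.3), since $e(Q';R/\mathfrak p)\le e(Q;R/\mathfrak p)$ for all $\mathfrak p$.

(2) Keep the notation of the preceding proof. Put $\chi_1=\ell(M/QM)-e_0(Q;M)$ and $L=N/y_{d-1}N$. Since $\dim L=1$ and $e_0(Q;M)=e(y_d;L)$,
$$\chi_1=\ell(0:_Ly_d)=\ell\big(H^0_{\mathfrak m}(L)/y_dH^0_{\mathfrak m}(L)\big).$$
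The module $H^0_{\mathfrak m}(L)$ maps onto $0:_{H^1_{\mathfrak m}(N)}y_{d-1}$. The latter has length $-e_1(Q;M)$ and is killed by $y_d^k$, by (4.2) and (4.4). Hence $-e_1(Q;M)\le k\chi_1$.

Next, $\chi_1\le\operatorname{hdeg}_Q(M)-e_0(Q;M)$ by [G2, §7]. By definition,
$$\operatorname{hdeg}_Q(M)-e_0(Q;M)=\sum_{i<d}\binom{d-1}{i}\operatorname{hdeg}_Q(K^i(M)).$$
Unwinding this recursion, as in [KMQSY, §2], expresses the right side as $\sum_{\mathfrak p\in\Lambda}e(Q;R/\mathfrak p)$. Here $\Lambda$ is a finite list of primes containing $\mathfrak a$, with repetitions allowed, and it is independent of $Q$. By (U1) and Theorem A, this sum is $\preceq\lambda_{\mathfrak a}(Q)\preceq-e_1(Q;M)$. $\square$

**Remark 4.2 (arbitrary modules).** Let $U$ be the largest submodule of $\widehat M$ of dimension less than $d$. By [G2, Lemma 3.3] and the Artin–Rees lemma,
$$-e_1(Q;M)=-e_1(Q;\widehat M/U)+e'(Q;U).$$
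So Theorem A and (2.3) give $-e_1(Q;M)\asymp\lambda_{\mathfrak a'}(Q)$ for every $M$. Here $\mathfrak a'$ is the intersection of $\mathfrak a(\widehat M/U)$ with the $(d-1)$-dimensional associated primes of $\widehat M$.

**Remark 4.3.** The constant in Theorem A must depend on $M$. If $R$ is regular of dimension two and $M=\mathfrak m^{\oplus r}$, then $\lambda_{\mathfrak a(M)}(Q)=1$ and $-e_1(Q;M)=r$ for every $Q$.

## 5. A reciprocity formula

In this section $R$ is complete and $Q=(x_1,\dots,x_d)$ is fixed. For $\alpha\in\mathbb N^d$, write $x^{\alpha+\mathbf1}=\prod_i x_i^{\alpha_i+1}$. For a module $N$, let $F_n(N)\subseteq H^d_{\mathfrak m}(N)$ be the submodule generated by the Čech classes
$$[v/x^{\alpha+\mathbf1}],\qquad v\in N,\quad|\alpha|\le n-1.$$
In particular, $F_n(N)=0$ for $n\le0$.

The length of $F_{n+1}(N)$ has the same first two terms as the Hilbert–Samuel polynomial of $N$, except that the sign of $e_1$ is reversed. The proof uses the standard technique of applying the Grothendieck–Serre formula together with the local cohomology of an extended Rees module.

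**Proposition 5.1.** *Let $N$ be a finitely generated unmixed module of dimension $d$. Put $H=H^d_{\mathfrak m}(N)$ and $F_n=F_n(N)$.*

1. *There is $c$ such that $(0:_HQ^{n-c})\subseteq F_n\subseteq(0:_HQ^n)$ for all $n\ge c$.*
2. $\displaystyle \ell(F_{n+1})=e_0(Q;N)\binom{n+d}{d}+e_1(Q;N)\binom{n+d-1}{d-1}+O(n^{d-2}).$

*Proof.* Lift $x_1,\dots,x_d$ to a system of parameters of $S$, by prime avoidance [GHV, Lemma 3.1]. We may then assume that $R$ is Gorenstein and $N\subseteq R^r$. Put
$$u=t^{-1},\qquad A=R[Qt,u],\qquad\mathcal N=\bigoplus_{j\in\mathbb Z}Q^jN\,t^j,\qquad G=\mathcal N/u\mathcal N,$$
where $Q^j=R$ for $j\le0$. The graded ring $A$ is Gorenstein, and $A_0=R$ is complete. Its unique homogeneous maximal ideal $\mathfrak M=\sqrt{(Qt,u)}$ has height $d+1$.

Let $\mathcal H^i=H^i_{\mathfrak M}(\mathcal N)$, and let $\mathcal K^i$ be its graded Matlis dual. By graded local duality [BH, Theorem 3.6.19], $\mathcal K^i$ is a shift of $\operatorname{Ext}_A^{d+1-i}(\mathcal N,A)$. In particular it is finitely generated. Since $\mathcal N$ is a finitely generated submodule of $A[u^{-1}]^r$, it embeds in $A^r$. So (2.1) gives
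$$\mathcal K^0=0,\qquad\dim\mathcal K^i_{\mathfrak M}\le d-1\quad(i\le d).\tag{5.1}$$

*Step 1: the top cohomology.* There is an exact sequence
$$H^d_{(Qt)}(\mathcal N)\to H^d_{(Qt)}(\mathcal N[u^{-1}])=H[t,t^{-1}]\to\mathcal H^{d+1}\to0.$$
In degree $1-d-n$, the image of the first map is generated by the classes $[v/x^{\alpha+\mathbf1}]$ with $\alpha\in\mathbb N^d$ and $v\in Q^{|\alpha|+1-n}N$.

If $|\alpha|\le n-1$, there is no condition on $v$. Otherwise $v$ is a sum of elements $x^\beta v'$ with $|\beta|=|\alpha|+1-n$. The class of such an element is zero unless $\beta\le\alpha$ componentwise. In that case it equals $[v'/x^{\alpha-\beta+\mathbf1}]$, with $|\alpha-\beta|=n-1$. So the image is $F_n$, and
$$\mathcal H^{d+1}_{1-d-n}=H/F_n.\tag{5.2}$$
Under this identification, $u$ acts by the natural surjection $H/F_n\to H/F_{n+1}$.

Dually, a shift of $\mathcal K^{d+1}$ is the $A$-submodule $\bigoplus_n(H/F_n)^\vee t^n$ of $H^\vee[t,t^{-1}]$. It is finitely generated, so there is $c$ with $(H/F_n)^\vee\subseteq Q^{n-c}H^\vee$ for $n\ge c$. Matlis duality gives the first inclusion in (1). The second follows from $Q^nF_n=0$.

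*Step 2: the lower cohomology.* Let $a_i(j)$ and $b_i(j)$ be the lengths of the kernel and cokernel of $u:\mathcal H^i_{j+1}\to\mathcal H^i_j$. The sequence $0\to\mathcal N(1)\xrightarrow{u}\mathcal N\to G\to0$ gives
$$\ell(H^i_{\mathfrak M}(G)_j)=b_i(j)+a_{i+1}(j).\tag{5.3}$$

Let $i\le d$. By duality,
$$a_i(j)=\ell\big((\mathcal K^i/u\mathcal K^i)_{-j-1}\big),\qquad b_i(j)=\ell\big((0:_{\mathcal K^i}u)_{-j}\big).$$
Both modules are finitely generated over the standard graded ring $A/uA$, and they have dimension at most $d-1$ by (5.1).

If $P\ni u$ is a homogeneous prime with $\dim A/P=d-1$, then $\mathcal K^i_P$ has finite length. So the kernel and cokernel of $u$ on $\mathcal K^i_P$ have the same length. By the associativity formula, the two Hilbert polynomials have the same coefficient in degree $d-2$. Thus, for $j\ll0$, the difference $b_i(j)-a_i(j)$ is a polynomial of degree at most $d-3$. If $d=2$, it is zero.

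*Step 3: the length.* The Hilbert polynomial of $G$ is
$$P_G(j)=\sum_{i=0}^{d-1}(-1)^ie_i(Q;N)\binom{j+d-1-i}{d-1-i}.$$
For $j<0$, the Grothendieck–Serre formula and (5.3), with $a_0=0$, give
$$-P_G(j)=\sum_{i=0}^d(-1)^i\ell(H^i_{\mathfrak M}(G)_j)=(-1)^da_{d+1}(j)+\sum_{i=0}^d(-1)^i\big(b_i(j)-a_i(j)\big).$$
Take $j=-n-d$. By (5.2), $a_{d+1}(j)=\ell(F_{n+1}/F_n)$. Also
$$(-1)^{d-1}P_G(-n-d)=\sum_{i=0}^{d-1}e_i(Q;N)\binom{n+d-1}{d-1-i}.$$
By Step 2, for $n\gg0$,
$$\ell(F_{n+1}/F_n)=e_0(Q;N)\binom{n+d-1}{d-1}+e_1(Q;N)\binom{n+d-1}{d-2}+q(n),$$
where $q$ is a polynomial of degree at most $d-3$, and $q=0$ if $d=2$. Summing over $n$ proves (2). $\square$

## 6. Proofs of Theorem C and Corollary D

We first show that
$$(Q^n)^B=\{r\in R: rF_n(R)\subseteq Z\}.\tag{6.1}$$
This is a cohomological form of the description of $Q^nB$ as an intersection of extended parameter ideals, used in [MQ, §3].

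An element of $Q^nB$ kills every class $[1/x^{\alpha+\mathbf1}]\in H^d_{\mathfrak m}(B)$ with $|\alpha|<n$. Conversely, suppose that $b\in B$ kills all these classes and that $b\in Q^jB$ with $j<n$. Write $b=\sum_{|\beta|=j}b_\beta x^\beta$. For $|\alpha|=j$,
$$0=[b/x^{\alpha+\mathbf1}]=[b_\alpha/x_1\cdots x_d].$$
Since $x_1,\dots,x_d$ is regular on $B$, the map $B/QB\to H^d_{\mathfrak m}(B)$ is injective. So each $b_\alpha$ lies in $QB$, and $b\in Q^{j+1}B$. Induction on $j$ proves (6.1).

The colength of the right side of (6.1) is unchanged by completion. From now on we assume that $R$ is complete.

**Proof of Theorem C(1).** Since $QB\ne B$, we have $Z\ne H^d_{\mathfrak m}(R)$. So $\tau$ is a nonzero submodule of $\omega$, and hence it is unmixed of dimension $d$.

Let $E$ be the injective hull of the residue field. Consider the evaluation map
$$\theta:H^d_{\mathfrak m}(\tau)=\tau\otimes H^d_{\mathfrak m}(R)\to E,\qquad\varphi\otimes\eta\mapsto\varphi(\eta).$$
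An element of $H^d_{\mathfrak m}(R)$ lies in $Z$ exactly when every $\varphi\in\tau$ vanishes on it. So (6.1) says that $(Q^n)^B=\operatorname{ann}_R\theta(F_n(\tau))$. For a finite-length submodule $L\subseteq E$, Matlis duality gives $\ell(R/\operatorname{ann}L)=\ell(L)$. Hence
$$\ell(R/(Q^n)^B)=\ell(F_n(\tau))-\ell(F_n(\tau)\cap\ker\theta).\tag{6.2}$$

Comparing leading terms, using Proposition 5.1(2), gives
$$e_0(Q;\tau)\ge e_0^B(Q)=e_0(Q)=e_0(Q;\omega).$$
Since $\tau\subseteq\omega$, equality holds, and $\dim\omega/\tau<d$.

The Matlis dual of $\theta$ is the map $R\to\operatorname{Hom}(\tau,\omega)$ that sends $1$ to the inclusion. Let $T$ be its cokernel, so that $\ker\theta=T^\vee$. If $\dim R/\mathfrak p\ge d-1$, then $R_{\mathfrak p}$ is CM with canonical module $\omega_{\mathfrak p}$. Applying $\operatorname{Hom}(-,\omega)_{\mathfrak p}$ to $0\to\tau\to\omega\to\omega/\tau\to0$ gives
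$$T_{\mathfrak p}\cong\operatorname{Ext}^1(\omega/\tau,\omega)_{\mathfrak p}.$$
This is zero if $\mathfrak p$ is minimal. If $\mathfrak p$ has height one, it has length $\ell((\omega/\tau)_{\mathfrak p})$ by local duality. Thus $\dim T<d$ and $e'(Q;T)=e'(Q;\omega/\tau)$.

By Proposition 5.1(1) and Matlis duality,
$$\ell(T/Q^{n-c}T)\le\ell(F_n(\tau)\cap\ker\theta)\le\ell(T/Q^nT).$$
Both outer terms equal $e'(Q;\omega/\tau)\,n^{d-1}/(d-1)!+O(n^{d-2})$. Substituting this and Proposition 5.1(2) into (6.2), we obtain
$$\ell(R/(Q^{n+1})^B)=e_0(Q)\binom{n+d}{d}-\big(e'(Q;\omega/\tau)-e_1(Q;\tau)\big)\binom{n+d-1}{d-1}+O(n^{d-2}).$$
This is the asserted formula. $\square$

**Proof of Theorem C(2).** Let $\Sigma$ be the union of $V(\mathfrak a(\tau))$ and the $(d-1)$-dimensional components of $\operatorname{Supp}(\omega/\tau)$. Part (1), Theorem A applied to $\tau$, and (2.3) give $e_1^B(Q)\asymp\lambda_{\mathfrak s}(Q)$ for any ideal $\mathfrak s$ defining $\Sigma$. Since $Z^\vee=\omega/\tau$, it remains to show that
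$$\Sigma=V(\mathfrak a(\omega))\cup\operatorname{Supp}(\omega/\tau).$$

If $\mathfrak p$ is outside the right side, then $\tau_{\mathfrak p}=\omega_{\mathfrak p}$ is CM, so $\mathfrak p\notin\Sigma$.

Conversely, let $\mathfrak p\notin\Sigma$, and suppose that $(\omega/\tau)_{\mathfrak p}\ne0$. Choose a minimal prime $\mathfrak q\subseteq\mathfrak p$ of $\omega/\tau$. Then $\mathfrak q\notin\Sigma$. So $\mathfrak q$ has height at least two, and $\tau_{\mathfrak q}$ is CM of dimension at least two. Since $\omega_{\mathfrak q}$ has positive depth, the nonzero finite-length module $(\omega/\tau)_{\mathfrak q}$ embeds in $H^1_{\mathfrak qR_{\mathfrak q}}(\tau_{\mathfrak q})=0$. This is a contradiction. Hence $\omega_{\mathfrak p}=\tau_{\mathfrak p}$, and this module is CM.

Finally, suppose that $R$ is $S_2$. Then $R$ is a reflexive $S$-module, with dual $\omega=\operatorname{Hom}_S(R,S)$. Duality into a Gorenstein local ring preserves maximal CM modules. So $R$ and $\omega$ are CM at the same primes, that is, $V(\mathfrak a(R))=V(\mathfrak a(\omega))$. Now apply (2.3). $\square$

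**Proof of Corollary D.** A complete $S_2$ local ring is equidimensional, so Theorem C applies. It shows that $e_1^B(Q)=0$ if and only if $\mathfrak a(R)\cap\operatorname{ann}Z$ is the unit ideal. This says exactly that $R$ is CM and $Z=0$.

In characteristic $p$, choose $B$ with $I^B=I^*$ for all $I$, as in [MQ, §2]. If $e_1^*(Q)=0$, then $R$ is CM and $Z=0$. For every parameter ideal $Q'$, the composite
$$R/Q'\to H^d_{\mathfrak m}(R)\to H^d_{\mathfrak m}(B)$$
is then injective, and it factors through $B/Q'B$. Hence $(Q')^*=(Q')^B=Q'$, and $R$ is F-rational. $\square$

The standing assumption $d\ge2$ loses no case of the conjecture. A reduced local ring of dimension at most one is CM, and that case is in [GMV].
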